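# Exact solution for heavy Bose polarons at finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quench dynamics of an infinitely heavy impurity in a three-dimensional Bogoliubov gas at finite temperature, including the interaction terms beyond the Fröhlich model. The impurity Green's function is obtained for all times without a variational ansatz. The polaron energy, decay rate and thermal weight follow as explicit integrals over two-body scattering data. The thermal decay rate crosses over from $T^3$ through $T^2\ln T$ to a linear law and never exceeds $\pi k_BT/8\hbar$. At unitarity it equals this value at every temperature, while the weight vanishes as $T^{1/8}$. The attractive polaron is a single pole. On the repulsive side we find a ladder of poles with a common width and Hermite weights. We also derive the exact recoil correction to first order in the inverse impurity mass.

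**Introduction.–** An impurity atom in a Bose-Einstein condensate surrounds itself with Bogoliubov phonons and forms a Bose polaron. Radio-frequency spectroscopy has followed this quasiparticle from weak coupling to unitarity [1,2], and later experiments have resolved its thermal broadening [3,4]. Near unitarity, the width measured in Ref. [3] grows linearly with temperature.

Theory at $T>0$ is less complete. Perturbation theory covers weak coupling [5]. A $T$-matrix calculation predicted a splitting of the polaron [6], which was later traced to a truncation in the number of excitations [7]. Dzsotjan, Schmidt and Fleischhauer [8] extended the coherent-state ansatz of Ref. [9] to a thermal bath. They found numerically that the Green's function decays as $Z(T)e^{-\gamma(T)t}$ and fitted power laws to $\gamma$ and $Z$. They left two questions open: what the exponents are analytically, and which spectral features survive when phonon squeezing is included.

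Exact results at $T>0$ exist for a static impurity in the ideal gas [10,11], and Ref. [11] names Bogoliubov Hamiltonians as an open extension. The static Bogoliubov problem has been solved in one dimension at $T=0$ [12].

We here answer both questions for an infinitely heavy impurity by solving the Hamiltonian of Ref. [8] exactly. The key result is Eq. (7), with the coefficients (8) and (9). It rests on the observation that the local phonon propagator is a function of a single $2\times2$ matrix linear in frequency, so that its Wiener-Hopf factors commute.

**Model.–** We set $\hbar=k_B=1$. The bosons have mass $m$, condensate density $n_0$ and chemical potential $\mu=g_{\rm BB}n_0=mc^2>0$. The healing length is $\xi=1/\sqrt{2m\mu}$. With $\epsilon_k=k^2/2m$ and $\omega_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$, an impurity of mass $M$ is described by [9,13]

$$
\begin{aligned}
H&=\frac{\hat{\mathbf p}^2}{2M}+\sum_{\mathbf k}\omega_k\hat a^\dagger_{\mathbf k}\hat a_{\mathbf k}+g\,\psi^\dagger(\hat{\mathbf r})\psi(\hat{\mathbf r}),\\
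\psi(\mathbf r)&=\sqrt{n_0}+V^{-1/2}\sum_{\mathbf k\ne0}\chi_ke^{i\mathbf k\cdot\mathbf r}\bigl(u_k\hat a_{\mathbf k}-v_k\hat a^\dagger_{-\mathbf k}\bigr).
\end{aligned}\tag{1}
$$

Here $u_k\mp v_k=W_k^{\pm1}$, $W_k^2=\epsilon_k/\omega_k$, and $\chi_k=e^{-k^2/2\Lambda^2}$ sets the range. The scattering length $a$ is defined by $1/g=m_{\rm red}/2\pi a-\int_{\mathbf k}2m_{\rm red}\chi_k^2/k^2$, with $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

In the contact limit $\Lambda\to\infty$ every $a$ corresponds to $g<0$, which we assume. Equation (1) is then the model of Ref. [8] in the laboratory frame. We treat $n_0$ and $\mu$ as parameters, whose temperature dependence can be inserted at the end.

The Green's function is $S(t)={\rm Tr}\{e^{iH_0t}e^{-iHt}\rho\}$, where $H_0=H|_{g=0}$ and $\rho$ describes thermal phonons and an impurity at rest. We take $V\to\infty$ at $T>0$. Until the discussion of recoil, $M=\infty$.

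The only dynamical input is the two-body function

$$
F(e)=1-g\int_{\mathbf k}\frac{\chi_k^2}{e-\epsilon_k},\qquad F(e+i0)=|F|\,e^{-i\delta(e)},\tag{2}
$$

where $\delta$ is the vacuum phase shift, with $\delta(\infty)=0$. A zero $F(-\epsilon_B)=0$ is a bound state, and we put $\epsilon_B=0$ if there is none. In the contact limit $\delta=\arg(-1/a+i\sqrt{2me})$, and $\epsilon_B=1/2ma^2$ for $a>0$.

**Exact Green's function.–** Let $\Omega=\sqrt{\omega^2+\mu^2}$. In the basis of the density and phase quadratures $(q,p)$ of $\psi$, define

$$
J(\omega)=-\mu\sigma_z-\omega\sigma_y,\qquad \Pi_{1,2}=\tfrac12(1\pm J/\Omega).\tag{3}
$$

At each frequency there is a propagating wave with $e_1=\Omega-\mu=k^2/2m$ and an evanescent wave with $e_2=-\Omega-\mu=-\kappa^2/2m$. With $\delta=\delta(e_1)$ and $n=1/(e^{|\omega|/T}-1)$ we set

$$
d_1=F(e_1+i0)\bigl[1+n(1-e^{2i\delta})\bigr],\qquad d_2=F(e_2).\tag{4}
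$$

In the contact limit, up to a common positive factor that drops out below,

$$
d_1=-\frac1a-ik\coth\frac{|\omega|}{2T},\qquad d_2=\kappa-\frac1a.\tag{5}
$$

We further define $L=\Pi_1\ln d_1+\Pi_2\ln d_2$ and

$$
\ln b(\omega)=\frac{i\omega}{\pi}\,\mathcal P\!\!\int_0^\infty\frac{d\omega'}{\Omega'}\left[\frac{\ln d_1(\omega')}{\Omega'-J(\omega)}+\frac{\ln d_2(\omega')}{\Omega'+J(\omega)}\right].\tag{6}
$$

A tilde denotes the transform $\tilde X(s)=\int\frac{d\omega}{2\pi}e^{-i\omega s}X(\omega)$. Let $\mathcal H_t$ be the integral operator on $(0,\infty)$ with kernel $\tilde b(t+x+y)\sigma_z$, and let $\mathbf e$ be the constant vector $(1,0)^T$.

For $\epsilon_B<2\mu$, which in the contact limit means $1/a<\sqrt2/\xi$, we show in the Supplementary Material that for all $t>0$

$$
S(t)=Z\,e^{-iEt-\gamma t}\;\frac{\exp\bigl[-2iE_c\langle\mathbf e,\mathcal H_t(1+\mathcal H_t)^{-1}\mathbf e\rangle\bigr]}{\sqrt{\det(1-\mathcal H_t^2)}}.\tag{7}
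$$

Here $E_c=gn_0/d_2(0)\to2\pi n_0/[m(1/a-\sqrt2/\xi)]$ is the coherent-state energy [9]. With $\omega_b=\sqrt{\epsilon_B(\epsilon_B-2\mu)}$ and ${\rm Im}\,\omega_b\ge0$, the coefficients are

$$
E-i\gamma=E_c+\frac{\epsilon_B-\omega_b}{2}-\int_0^\infty\frac{d\omega}{2\pi}\Bigl\{\Bigl(1-\frac\omega\Omega\Bigr)\delta+i\ln\bigl[1+n(1-e^{2i\delta})\bigr]\Bigr\},\tag{8}
$$

$$
\ln Z=\frac{2iE_c}{\pi}\int_0^\infty d\omega\,\frac{L_{qq}(\omega)-L_{qq}(0)}{\omega^2}-\frac12\int_0^\infty ds\,s\,{\rm tr}\bigl[\tilde L(s)\tilde L(-s)\bigr].\tag{9}
$$

These formulas hold at finite range and in the contact limit. The derivation combines Khrapkov's commutative factorization [14] with a continuum version of the Geronimo-Case-Borodin-Okounkov identity [15,16].

The fraction in Eq. (7) is $1+O(e^{-\eta t})$ for some $\eta>0$. The retarded Green's function therefore has exactly one singularity in ${\rm Im}\,\omega>-\gamma-\eta$, a simple pole at $E-i\gamma$ with residue $Z$. With squeezing fully included, the attractive polaron thus has no second pole of equal or smaller width. Our estimate has $\eta<\min(\mu,2\pi T)$. When $\gamma\gtrsim\eta$, the full expression (7) is needed for the line shape.

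**Decay rate.–** The imaginary part of Eq. (8) gives

$$
\gamma=\tfrac12{\rm Im}\,\omega_b+\gamma_T,\qquad \gamma_T=\int_0^\infty\frac{d\omega}{4\pi}\ln\left[1+\frac{\sin^2\delta}{\sinh^2(\omega/2T)}\right].\tag{10}
$$

The first term is present only for $0<\epsilon_B<2\mu$, the known window of dynamical instability [17,18]. Logarithmic rate formulas like $\gamma_T$ are familiar from optical centers coupled quadratically to one displacement field [19] and from heavy Fermi polarons [20]. Here two noncommuting quadratures are coupled, yet only the vacuum phase shift enters, taken at the Bogoliubov momentum.

For contact interactions $\sin^2\delta=k^2a^2/(1+k^2a^2)$. With $\zeta=2|a|T/c$,

$$
\gamma_T\simeq\begin{cases}
\dfrac{\pi a^2T^3}{3c^2}, & T\ll\mu,\ \zeta\ll1,\\[2ex]
\dfrac{2ma^2T^2}{\pi}\Bigl[\ln\dfrac{2T}{\mu}+2-2\sqrt{1+\zeta^{-2}}\,{\rm arsinh}\,\zeta\Bigr], & \mu\ll T\ll1/ma^2,\\[2ex]
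\dfrac{\pi T}{8}, & T\gg c/|a|,\ 1/ma^2.
\end{cases}\tag{11}
$$

The local exponent $\nu=d\ln\gamma_T/d\ln T$ always lies between 1 and 3. In the middle regime with $\zeta\ll1$ it is $\nu\simeq2+1/\ln(2T/\mu)$. Exponents slightly above 2, namely 2.10 to 2.35, were fitted in Ref. [8]. Those fits are for $M=m$, so this comparison is only qualitative.

Since $\sin^2\delta\le1$, we have $\gamma_T\le\pi T/8$ for all couplings. At unitarity equality holds at every temperature, independently of $n_0$ and $g_{\rm BB}$.

**Thermal weight.–** Write $Z=Z_cZ_s$ for the two terms in Eq. (9). The first is proportional to $n_0\xi^3$ at fixed $a/\xi$ and $T/\mu$. Its modulus is

$$
\ln|Z_c|=\frac{E_c}{\pi}\int_0^\infty\frac{\theta(\omega)\,d\omega}{\Omega(\Omega+\mu)},\qquad\theta=-\arg d_1.\tag{12}
$$

For $a<0$ we have $\theta<\pi/2$, so $|Z_c|>e^{E_c/2\mu}$ at any temperature. At unitarity $\theta=\pi/2$, and all temperature dependence of $|Z|$ comes from $Z_s$:

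$$
\ln|Z_c|=-\sqrt2\,\pi n_0\xi^3,\qquad |Z|\propto(T/\mu)^{1/8}\quad(T\ll\mu).\tag{13}
$$

As a check, a unitary impurity changes the boundary condition of the $s$-wave phonons from Dirichlet to Neumann. The boundary-operator picture [21] then suggests $|S|\propto(\pi T/\sinh\pi Tt)^{1/8}$, which reproduces both the exponent $1/8$ and the rate $\pi T/8$.

**Repulsive branch.–** For $\epsilon_B>2\mu$ the frequency $\omega_b$ is real, and $d_2$ vanishes at $\pm\omega_b$. All quantities are then understood as limits from ${\rm Im}\,g<0$, so that $\arg d_2=-\pi$ for $|\omega|<\omega_b$. Equations (8)–(11) remain valid, and

$$
S(t)=Ze^{-iEt-\gamma t}\left[\sum_{j=0}^\infty\frac{H_j(X)^2}{2^jj!}\,w_0^j\,e^{ij\omega_bt}+O(e^{-\eta t})\right],\qquad X^2=\frac{E_c\epsilon_B}{\mu\omega_b},\tag{14}
$$

where $H_j$ are Hermite polynomials. With $\Omega_b=\epsilon_B-\mu$, and $r$ the residue of ${\rm tr}(\Pi_2b)$ at $-\omega_b$,

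$$
w_0=\frac{\mu r}{2\omega_b\Omega_b},\qquad |w_0|=\exp\left[-\frac{\omega_b}{\pi}\int_0^\infty\frac{\theta\,d\omega}{\Omega(\Omega+\Omega_b)}\right]<1.\tag{15}
$$

The multiply occupied bound states of Refs. [9,18] thus give poles at $E-j\omega_b-i\gamma$, all with the same width. Squeezing replaces the Poisson weights of the ideal gas at $T=0$ [10] by Hermite weights. The only coupling we exclude is $\epsilon_B=2\mu$, where $E_c$ diverges.

**Finite impurity mass.–** Consider finite $\Lambda$ and $\epsilon_B<2\mu$. At fixed $g$, the coefficient of $1/M$ in $\ln S(t)$ is $-i\mathcal E_1t+O(1)$ at long times, with

$$
\mathcal E_1=\frac{ig}{2}\int\frac{d\omega}{2\pi}{\rm tr}\bigl[e^{-L}G_1\bigr]+\frac{E_c^2}{n_0}G_{1,qq}(0),\qquad
\tilde G_1(s)=-\frac{i|s|}{2}\int_{\mathbf k}k^2\chi_k^2\,\tilde G_k(s).\tag{16}
$$

Here $\tilde G_k$ is the free time-ordered propagator of mode $k$. No mean-field decoupling is involved. For $a<0$ and low temperature, the contact limit of the resulting rate is, to first order in $m/M$,

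$$
\gamma\simeq\frac{\pi a^2T^3}{3c^2}\left[1+\frac{2m}{M}\Bigl(1-\frac{4mca}{\pi}\Bigr)\right].\tag{17}
$$

We have not shown that the expansion in $1/M$ is uniform in time, and we have no exact solution at arbitrary mass.

**Summary.–** We obtained the exact finite-temperature Green's function of a heavy impurity in the Bogoliubov model with two-phonon terms. It gives the energy, decay rate and weight on both sides of the resonance, the temperature exponents, and the leading recoil correction.

The results are exact for the Hamiltonian (1), which omits interactions among phonons. In a real gas these steepen the low-temperature law for $T\ll\mu$, as in helium mixtures [22], and they limit the dressing cloud near resonance [23]. Including them, and going beyond first order in $1/M$, remain open problems.

## References

1. M.-G. Hu et al., Phys. Rev. Lett. **117**, 055301 (2016).
2. N. B. Jørgensen et al., Phys. Rev. Lett. **117**, 055302 (2016).
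3. Z. Z. Yan, Y. Ni, C. Robens, and M. W. Zwierlein, Science **368**, 190 (2020).
4. J. Etrych et al., arXiv:2508.06493.
5. J. Levinsen, M. M. Parish, R. S. Christensen, J. J. Arlt, and G. M. Bruun, Phys. Rev. A **96**, 063622 (2017).
6. N.-E. Guenther, P. Massignan, M. Lewenstein, and G. M. Bruun, Phys. Rev. Lett. **120**, 050405 (2018).
7. B. Field, J. Levinsen, and M. M. Parish, Phys. Rev. A **101**, 013623 (2020).
8. D. Dzsotjan, R. Schmidt, and M. Fleischhauer, arXiv:1909.12856.
9. Y. E. Shchadilova, R. Schmidt, F. Grusdt, and E. Demler, Phys. Rev. Lett. **117**, 113002 (2016).
10. M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A **103**, 033317 (2021).
11. M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A **110**, 063303 (2024).
12. B. Kain and H. Y. Ling, Phys. Rev. A **98**, 033610 (2018).
13. S. P. Rath and R. Schmidt, Phys. Rev. A **88**, 053632 (2013).
14. A. A. Khrapkov, J. Appl. Math. Mech. **35**, 625 (1971).
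15. J. S. Geronimo and K. M. Case, J. Math. Phys. **20**, 299 (1979); A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory **37**, 386 (2000).
16. E. L. Basor and H. Widom, Integr. Equ. Oper. Theory **37**, 397 (2000); E. L. Basor and Y. Chen, ibid. **45**, 301 (2003).
17. F. Grusdt, R. Schmidt, Y. E. Shchadilova, and E. Demler, Phys. Rev. A **96**, 013607 (2017).
18. M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A **99**, 023601 (2019).
19. D. Hsu and J. L. Skinner, J. Chem. Phys. **81**, 1604 (1984), and earlier work of I. S. Osad'ko.
20. R. Schmidt et al., Rep. Prog. Phys. **81**, 024401 (2018).
21. I. Affleck and A. W. W. Ludwig, J. Phys. A **27**, 5375 (1994).
22. G. Baym and C. Ebner, Phys. Rev. **164**, 235 (1967).
23. P. Massignan, N. Yegovtsev, and V. Gurarie, Phys. Rev. Lett. **126**, 123403 (2021).
24. E. A. Muljarov and R. Zimmermann, Phys. Rev. Lett. **93**, 237401 (2004).
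25. J. W. Helton and R. E. Howe, Lecture Notes in Mathematics **345**, 141 (1973).

# Supplementary Material

## I. Determinant representation

### A. Thermal average

Put $M=\infty$, $\hat{\mathbf r}=0$, and $\psi=\sqrt{n_0}+(q+ip)/\sqrt2$. With $N=[\psi,\psi^\dagger]=\int_{\mathbf k}\chi_k^2$,

$$
\psi^\dagger\psi=\tfrac12\bigl[(\sqrt{2n_0}+q)^2+p^2\bigr]-\tfrac12N.
$$

Let $\tilde G_{ij}(s)=-i\langle\mathcal T x_i(s)x_j(0)\rangle$, with $x=(q,p)$, be the free thermal propagator. We write $X_t$ for convolution with $\tilde X$ restricted to $[0,t]$.

By Wick's theorem, $\ln S$ is a sum of closed rings of propagators and of open chains ending on the condensate (compare Ref. [24]). Summing both gives

$$
S(t)=e^{-ign_{\rm ex}t}\,(\det\nolimits_2D_t)^{-1/2}\,e^{-ign_0Q},\qquad D=1-gG,\quad Q=\langle\mathbf e,D_t^{-1}\mathbf e\rangle.\tag{S1}
$$

Here $n_{\rm ex}=\langle\psi^\dagger\psi\rangle-n_0$ and $\det_2(1+X)=\det[(1+X)e^{-X}]$.

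For finitely many modes the series converges at small $|g|$, and both sides are analytic for ${\rm Im}\,g<0$. On the left, $\psi^\dagger\psi\ge0$ makes the evolution a contraction. On the right, $-{\rm Im}\,G_t$ is a covariance, so ${\rm Im}(D_t/g)\ge{\rm Im}(1/g)>0$. Thus Eq. (S1) holds for ${\rm Im}\,g<0$, and by continuity for real $g$ whenever $D_t$ is invertible.

The limit $V\to\infty$ exists because $G_t$ converges in Hilbert-Schmidt norm. Its most singular infrared term, $T\int_{\mathbf k}k^{-2}$, is integrable.

### B. Local propagator

A free mode obeys $\dot q=\epsilon_kp$ and $\dot p=-(\epsilon_k+2\mu)q$. Its retarded propagator is therefore $[J(\omega+i0)-\mu-\epsilon_k]^{-1}$. Since $J^2=\Omega^2$, integration over $\mathbf k$ gives

$$
1-gG^R=\Pi_1F(e_1+i0\,{\rm sgn}\,\omega)+\Pi_2F(e_2).
$$

The equilibrium relation $G=\frac12(G^R+G^A)+\frac12\coth(\omega/2T)(G^R-G^A)$ then yields

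$$
D=d_1\Pi_1+d_2\Pi_2=e^L.
$$

The real part of $d_1$ is an entire function of $e_1$. Because $k\kappa=2m|\omega|$, its imaginary part is

$$
{\rm Im}\,d_1=\frac{gm^2}{\pi}\,\chi_k^2\,\frac{\omega\coth(\omega/2T)}{\kappa}.
$$

This is negative and analytic on the whole real axis, including $\omega=0$. For $\epsilon_B<2\mu$ also $d_2>0$. Both eigenvalues tend to 1 at infinity, so ${\rm Re}(e^{i\vartheta}D)\ge{\rm const}>0$ for some $\vartheta$ slightly below $\pi/2$. Hence $D_t^{-1}$ is bounded uniformly in $t$.

For small enough $\eta$, the even functions $d_{1,2}$ are analytic and free of zeros in the region

$$
\mathcal S:\quad|{\rm Im}\,\omega|\le\eta\,(1+|{\rm Re}\,\omega|/\mu).
$$

Moving Fourier contours to the boundary of $\mathcal S$ shows that the kernels used below are $O(e^{-\eta|s|})$ at large $|s|$. The same statements hold for any fixed $g$ with ${\rm Im}\,g<0$.

## II. Solution for infinite impurity mass

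### A. Commuting factors

Write $L=\alpha+\beta J$, with $\alpha=\frac12\ln(d_1d_2)$ and $\beta=\ln(d_1/d_2)/2\Omega$. Both functions are even and $O(\omega^{-2})$. Split each into retarded and advanced parts, $\alpha_R(\omega)=\int_0^\infty\tilde\alpha(s)e^{i\omega s}ds$ and $\alpha_A(\omega)=\alpha_R(-\omega)$, and define

$$
L_{R,A}=\alpha_{R,A}+\beta_{R,A}J,\qquad D_{R,A}=e^{L_{R,A}}.
$$

Since $J$ is linear in $\omega$, $D_R^{\pm1}$ is bounded and analytic in the upper half-plane, and $D_A^{\pm1}$ in the lower. Both are functions of $J$, so

$$
D=D_RD_A=D_AD_R.
$$

Set $b=D_AD_R^{-1}$. For even $f$,

$$
f_A-f_R=\frac{2i\omega}{\pi}\,\mathcal P\!\!\int_0^\infty\frac{f(\omega')\,d\omega'}{\omega'^2-\omega^2}.
$$

Together with $\omega'^2-\omega^2=(\Omega'-J)(\Omega'+J)$, this gives Eq. (6). From $J(-\omega)=\sigma_zJ(\omega)\sigma_z$ we also obtain $b^{-1}(\omega)=\sigma_zb(-\omega)\sigma_z$.

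### B. The determinant

We adapt the argument of Ref. [16]. Let $\mathcal W(X)$ be convolution restricted to $(0,\infty)$, and let $\Theta$ project onto $[0,t]$. Causality gives $\mathcal W(XD_R)=\mathcal W(X)\mathcal W(D_R)$ and $\Theta\mathcal W(D_R)=\Theta\mathcal W(D_R)\Theta$, with mirror relations for $D_A$. Therefore

$$
D_t=(D_R)_t\,\Theta Y\Theta\,(D_A)_t,\qquad Y=\mathcal W(D_R^{-1})\mathcal W(D_A)\mathcal W(D_R)\mathcal W(D_A^{-1}),
$$

and $Y^{-1}=\mathcal W(b)\mathcal W(b^{-1})=1-\mathcal H_0^2$. Jacobi's identity for complementary minors gives

$$
\det(\Theta Y\Theta)=\det Y\,\det(1-\mathcal H_t^2).
$$

For bounded operators with trace-class commutator, $\det(e^Ae^Be^{-A}e^{-B})=e^{{\rm Tr}[A,B]}$ [25]. Take $A=-\mathcal W(L_R)$ and $B=\mathcal W(L_A)$. Because $L_R$ and $L_A$ commute,

$$
[A,B]=\mathcal W(L_RL_A)-\mathcal W(L_R)\mathcal W(L_A).
$$

This has the kernel $\int_0^\infty\tilde L(x+u)\tilde L(-u-y)\,du$, a product of two Hilbert-Schmidt operators. Hence $\ln\det Y=\int_0^\infty s\,{\rm tr}[\tilde L(s)\tilde L(-s)]\,ds$.

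It remains to treat the outer factors. Write $D_R=C(1+V_R)$ and $D_A=(1+V_A)C^{-1}$, with $C$ a constant matrix and $V_{R,A}=O(1/\omega)$. The $(V_{R,A})_t$ are Volterra operators, so $\det_2[1+(V_{R,A})_t]=1$. Moreover, $C^{-1}D_tC-1-(V_R)_t-(V_A)_t=(V_RV_A)_t$. The product rule for $\det_2$ then gives

$$
\det\nolimits_2D_t=\det(\Theta Y\Theta)\,\exp\Bigl[-t\int\frac{d\omega}{2\pi}{\rm tr}\,V_RV_A\Bigr].
$$

The functions $\ln\det(1+V_{R,A})-{\rm tr}\,V_{R,A}$ are $O(\omega^{-2})$ and analytic in a half-plane, so they integrate to zero. Thus $-\int{\rm tr}\,V_RV_A=\int{\rm tr}(L+gG)$, and

$$
\ln\det\nolimits_2D_t=t\int\frac{d\omega}{2\pi}{\rm tr}(L+gG)+\int_0^\infty s\,{\rm tr}[\tilde L(s)\tilde L(-s)]\,ds+\ln\det(1-\mathcal H_t^2).\tag{S2}
$$

The branches are fixed by continuity from $g=0$, where every term vanishes.

### C. The condensate term

Let $f=D_t^{-1}\mathbf e$, extended by zero. On the whole line $Df=\mathbf e+u_<+u_>$, with $u_<$ supported on $s<0$ and $u_>$ on $s>t$.

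At $\omega=0$ the vector $\mathbf e$ is an eigenvector of $J$, and $D_{R,A}(0)\mathbf e=d_0\mathbf e$ with $d_0^2=d_2(0)$. Put $\mathbf c=\mathbf e/d_0$ and

$$
\phi_<=D_A^{-1}u_<+\mathbf c\,1_{s<0},\qquad\phi_>=D_R^{-1}u_>+\mathbf c\,1_{s>t}.
$$

These functions decay at infinity and are supported on $s<0$ and $s>t$, respectively. Since $D_Af$ vanishes for $s>t$, we have there

$$
\phi_>+b\,(\phi_<-\mathbf c\,1_{s<0})=0.
$$

The symmetry $f(s)=\sigma_zf(t-s)$ implies $\phi_<(-x)=\sigma_z\phi(x)$, where $\phi(x)=\phi_>(t+x)$. Hence $(1+\mathcal H_t)\phi=\mathcal H_t\mathbf c$.

Now integrate the $q$ component of

$$
f=D^{-1}(0)\mathbf e+D_R^{-1}(\phi_<-\mathbf c\,1_{s<0})+D_A^{-1}(\phi_>-\mathbf c\,1_{s>t})
$$

over the line. The $\phi$ terms give $2\mathbf c\cdot\int\phi$. The other terms give $t/d_2(0)$, plus $i\,\partial_\omega[D_R^{-1}]_{qq}(0)/d_0$ from each end. As $\mathbf e$ is an eigenvector of $L_R(0)$, this end term equals $\int_0^\infty s\tilde L_{qq}\,ds/d_2(0)$. Altogether,

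$$
d_2(0)\,Q=t+2\int_0^\infty s\tilde L_{qq}(s)\,ds+2\langle\mathbf e,\mathcal H_t(1+\mathcal H_t)^{-1}\mathbf e\rangle.\tag{S3}
$$

We insert Eqs. (S2) and (S3) into Eq. (S1) and use $|s|=\pi^{-1}\int d\omega\,(1-\cos\omega s)/\omega^2$. This proves Eqs. (7) and (9). Equation (12) follows from ${\rm Im}\,L_{qq}=-\frac12(1-\mu/\Omega)\theta$.

### D. Energy and rate

Since $\int\frac{d\omega}{2\pi}{\rm tr}\,G=-i(2n_{\rm ex}+N)$, the terms linear in $t$ give

$$
E-i\gamma=E_c-\frac{gN}{2}-\frac{i}{2\pi}\int_0^\infty\ln(d_1d_2)\,d\omega.
$$

The $1/e$ term in the dispersion relation for $\ln F$ yields $-gN=\epsilon_B+\pi^{-1}\int_0^\infty\delta\,de$, where $de=(\omega/\Omega)\,d\omega$.

The function $\det(1-gG^R)=F(e_1)F(e_2)$ is analytic for ${\rm Im}\,\omega>0$ and equals $1+O(\omega^{-2})$. Its only possible zero there is $\omega_b$. Jensen's formula therefore gives

$$
\int_0^\infty\ln|F(e_1)F(e_2)|\,d\omega=\pi\,{\rm Im}\,\omega_b.
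$$

For real $\omega_b$, the phase of $d_2$ contributes $-\omega_b/2$ to the energy. Combining these terms with Eq. (4) gives Eq. (8). Equation (10) follows from $|1+n(1-e^{2i\delta})|^2=1+4n(n+1)\sin^2\delta$.

### E. Stable bound state

Let $\epsilon_B>2\mu$ and give $g$ a small negative imaginary part. Then ${\rm Im}\,\omega_b>0$, and Eq. (7) holds. In the lower half of $\mathcal S$, the function $b=D_A^2D^{-1}$ has only the simple pole $-\omega_b$. Uniformly as ${\rm Im}\,g\to0$,

$$
\tilde b(s)=-ir\,\Pi_2(-\omega_b)\,e^{i\omega_bs}+O(e^{-\eta s}).
$$

Thus $\mathcal H_t$ is a rank-one operator plus a kernel of order $e^{-\eta(t+x+y)}$.

At $-\omega_b$ we have ${\rm tr}(\Pi_2\sigma_z)=\mu/\Omega_b$ and $(\Pi_2)_{qq}=\epsilon_B/2\Omega_b$. The rank-one part therefore has eigenvalue $w=w_0e^{i\omega_bt}$, and its matrix element between the vectors $\mathbf e$ is $iw\epsilon_B/\mu\omega_b$. Every integral involving the remainder converges absolutely for real $\omega_b$. Provided $|w_0|<1$, the fraction in Eq. (7) becomes

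$$
(1-w^2)^{-1/2}\exp\Bigl[\frac{2X^2w}{1+w}\Bigr]+O(e^{-\eta t}).
$$

Mehler's formula turns this into Eq. (14).

To find $|w_0|$, put $\omega=\mu\sinh y>0$ and $\omega_b=\mu\sinh y_b$. For $b_2={\rm tr}(\Pi_2b)$, the real part of Eq. (6) is

$$
\ln|b_2|=\frac\omega\pi\int_0^\infty\frac{\theta(\omega')\,d\omega'}{\Omega'(\Omega'+\Omega)}+\ln\left|\frac{\sinh\frac12(y_b-y)}{\sinh\frac12(y_b+y)}\right|.
$$

Near $\omega_b$ the last ratio has modulus $\mu|\omega-\omega_b|/2\omega_b\Omega_b$. Also $|b_2|\simeq|\omega-\omega_b|/|r|$ there, because $b_2(-\omega)=1/b_2(\omega)$. This proves Eq. (15), with strict inequality since $\theta>0$.

### F. Contact limit

For the Gaussian form factor,

$$
F(-\kappa^2/2m)=\frac{gm}{2\pi}\Bigl[\frac1a-\kappa\,e^{\kappa^2/\Lambda^2}{\rm erfc}(\kappa/\Lambda)\Bigr].
$$

Remove the common factor $|g|m/2\pi$. The $d_j$ then converge locally uniformly in $\mathcal S$ to Eq. (5).

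The function $ze^{z^2}{\rm erfc}\,z$ is comparable to $\min(|z|,1)$ in thin sectors around the positive real and the imaginary axes. At large $|\omega|$, uniformly in $\Lambda$, we therefore have $|\ln d_j|=O(\ln|\omega|)$, $\ln(d_1/d_2)=O(1)$ and $\partial_\omega\ln d_j=O(1/\omega)$. Equation (6) gives $\ln b=O(\ln^2|\omega|)$. Dominated convergence now applies to Eq. (8), to the first term of Eq. (9), and to $\tilde b(s)$ and $\tilde L(s)$ for $s\ne0$, with uniform exponential bounds.

Only the region of small $s$ in Eq. (9) remains. In the eigenbasis of $-\sigma_y$, let

$$
L^0={\rm diag}\bigl(\ln F(\omega+i\mu),\ \ln F(-\omega+i\mu)\bigr).
$$

One entry is retarded and the other advanced, so ${\rm tr}[\tilde L^0(s)\tilde L^0(-s)]=0$ for $s>0$. Both $L-L^0$ and $\partial_\omega L^0$ are uniformly $O(1/\omega)$ and hence converge in $L^2$. By Plancherel's theorem the integrand of Eq. (9) converges in $L^1(0,1)$.

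Finally, Eq. (7) with $n_0=0$ at fixed $\mu$, together with $|S|\le1$, gives $|\det(1-\mathcal H_t^2)|\ge|Z_s|^2e^{-2\gamma t}$. So $1+\mathcal H_t$ remains invertible in the limit for every $t>0$.

## III. Temperature dependence

### A. Decay rate

The bound on $\gamma_T$ and the third line of Eq. (11) follow from $\int_0^\infty\ln\coth(x/2)\,dx=\pi^2/4$. For the first line, use $k\simeq\omega/c$, expand the logarithm, and insert $\int_0^\infty x^2dx/\sinh^2x=\pi^2/6$.

For the second line, split the integral at $\omega_*$, with $\mu(1+\zeta^2)\ll\omega_*\ll T$. Below $\omega_*$ put $\omega=\mu\sinh y$ and $\zeta=\sinh(y_0/2)$. Integration by parts gives

$$
\frac{\mu}{4\pi}\int_0^{y_*}dy\,\cosh y\,\ln\frac{\cosh y+\cosh y_0}{\cosh y+1}\simeq\frac{\mu}{4\pi}\Bigl[2\zeta^2\Bigl(1+\ln\frac{2\omega_*}{\mu}\Bigr)-y_0\sinh y_0\Bigr].
$$

Above $\omega_*$ we may expand the logarithm and use $k^2\simeq2m\omega$. This contributes $(2ma^2T^2/\pi)[1-\ln(\omega_*/T)]$. Since $\mu\zeta^2=4ma^2T^2$, the scale $\omega_*$ cancels in the sum, which is the stated result.

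Because $k$ increases and $k/\omega$ decreases with $\omega$, we have $0\le d\ln\sin^2\delta/d\ln\omega\le2$. Substituting $\omega=xT$ in Eq. (10) and using $z/(1+z)\le\ln(1+z)$ gives $1\le\nu\le3$.

### B. Weight at unitarity

The first part of Eq. (13) follows from $\int_0^\infty d\omega/[\Omega(\Omega+\mu)]=1/\mu$.

For $1/a=0$, the matrix $L$ is a $T$-independent function analytic in $\mathcal S$, plus $\Pi_1u$ with $u=\ln[\omega\coth(\omega/2T)/\Omega]$. Use the product expansion of $\coth$ and the transform pair $\ln(\omega^2+A^2)\leftrightarrow-e^{-A|s|}/|s|$. For $s\neq0$ this gives

$$
\tilde u(s)=\frac1{|s|}\left[\frac{e^{-\mu|s|}}{2}-\frac{1}{e^{\pi T|s|}+1}\right].
$$

Since $\Pi_1(\omega)-\Pi_1(0)$ is analytic and vanishes at $\omega=0$,

$$
\tilde L(s)=-\frac{\Pi_1(0)}{|s|\,(e^{\pi T|s|}+1)}+O\bigl(1/\mu s^2\bigr)
$$

for $|s|>1/\mu$, uniformly in $T\le\mu$. Up to terms that converge as $T\to0$,

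$$
\ln Z_s=-\frac12\int_{1/\mu}^\infty\frac{ds}{s\,(e^{\pi Ts}+1)^2}=\frac18\ln\frac T\mu+{\rm const}.
$$

## IV. Finite impurity mass

### A. First-order recoil

For a mobile impurity starting at rest, each Wick diagram acquires the factor $\exp[-i\int_0^t\mathbf K(s)^2ds/2M]$. Here $\mathbf K(s)$ is the total momentum of the phonon lines present at time $s$.

At first order in $1/M$, the cross terms $\mathbf k_i\cdot\mathbf k_j$ vanish because each propagator is even in its momentum. The diagonal terms multiply a line of duration $|s|$ by $1-ik^2|s|/2M$. The coefficient of $1/M$ is therefore obtained by replacing $G\to G+G_1/M$ in Eq. (S1). This holds order by order in $g$, and hence for all $g$ by the continuation of Sec. I A. Since $\tilde G_1(0)=0$,

$$
\frac{\partial\ln S}{\partial(1/M)}\bigg|_{M=\infty}=\frac g2{\rm Tr}\bigl[D_t^{-1}(G_1)_t\bigr]-ig^2n_0\int_0^t f^T\,(G_1)_tf\,ds.
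$$

The operator $1-D_t(D^{-1})_t$ is a product of two Hilbert-Schmidt operators with norms bounded in $t$. So $D_t^{-1}-(D^{-1})_t$ has bounded trace norm. By Sec. II C, $f=\mathbf e/d_2(0)$ up to terms localized at the two ends. The part linear in $t$ is then Eq. (16).

### B. Low temperatures

Let $a<0$. The quantity $G_{1,qq}(0)=\frac12\int_{\mathbf k}k^2\chi_k^2W_k^2\coth(\omega_k/2T)/\omega_k^2$ is real. At $T=0$, rotating the contour to imaginary frequencies shows that the first term of Eq. (16) is real as well. Only thermal parts can therefore contribute to the rate.

The thermal part of $\tilde G_1$ is $O\bigl(T^4|s|/(1+T^4s^4)\bigr)$, while the kernel of $D^{-1}$ is $O(s^{-2})$. This part contributes $O(T^4\ln T)$.

The thermal part of $D^{-1}$ is $\Pi_1$ times a function of order $|\omega|n$. It multiplies

$$
{\rm tr}(\Pi_1G_1)\big|_{T=0}=m\int_{\mathbf k}\frac{\chi_k^2}{\omega_k}+O(\omega^2\ln|\omega|).
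$$

Up to $O(T^4\ln T)$, recoil thus shifts $d_1/g$ by the constant $-(m/M)\int_{\mathbf k}\chi_k^2/\omega_k$.

Expressing $g$ through $a$ and $m_{\rm red}$, the value $F(0)/g=m/2\pi a$ is replaced at first order by

$$
\frac{m_{\rm red}}{2\pi a}+\frac mM\int_{\mathbf k}\chi_k^2\Bigl(\frac1{\epsilon_k}-\frac1{\omega_k}\Bigr)\ \xrightarrow{\ \Lambda\to\infty\ }\ \frac{m}{2\pi a}\Bigl[1-\frac mM\Bigl(1-\frac{4mca}{\pi}\Bigr)\Bigr].
$$

The $T^3$ term of $\gamma_T$ is proportional to the inverse square of this quantity, which gives Eq. (17).
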